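\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[The surfaces $xyz=g(x,y)$]{Isomorphisms of the surfaces $xyz=g(x,y)$\\ via weighted degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Koll\'ar and Villalobos-Paz on the isomorphisms between the affine cubic surfaces $xyz=g(x,y)$. The proof works in every bidegree $(n,m)$ with $n,m\geq 3$, and shows that the automorphism group is a virtually infinite cyclic group in all these cases, as they expected.
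\end{abstract}

\maketitle

An affine cubic surface $xyz=g(x,y)$ typically has no linear symmetries, yet its automorphism group is infinite. Koll\'ar and Villalobos-Paz \cite{KVP} discovered this, and found generators for all isomorphisms between such surfaces. Their proof that there are no further isomorphisms relies on the birational geometry of the projective closure.

Here we stay inside the coordinate ring. We give $x$ the weight $1$ and $y$ the weight $\sqrt2$, and recognize the coordinates as the functions of smallest weight. The argument needs no compactification or blow-up. It is the same in all characteristics, for singular surfaces, and for $g$ of higher degree.

\begin{notation}\label{main.not}
Let $R$ be an integral domain; all morphisms are over $R$. Write $P(R)$ for the set of polynomials $a(t)=a_nt^n+\cdots+a_1t+1\in R[t]$ with $n\geq 3$ and $a_n\in R^\times$. It has an involution $a\mapsto \bar a:=a_n^{-1}t^na(1/t)$. For $a,b\in P(R)$, not necessarily of the same degree, set
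$$
S_{a,b}:=\bigl(xyz=a(x)+b(y)-1\bigr)\subset \A^3_R.
$$
We use the following isomorphisms, where $\alpha,\beta\in R^\times$.
$$
\begin{array}{rll}
\delta_{\alpha,\beta}:& S_{a,b}\to S_{a(t/\alpha),\,b(t/\beta)}, & (x,y,z)\mapsto \bigl(\alpha x,\beta y,z/(\alpha\beta)\bigr),\\[.5ex]
\tau:& S_{a,b}\to S_{b,a}, & (x,y,z)\mapsto (y,x,z),\\[.5ex]
\sigma_x:& S_{a,b}\to S_{a,\bar b}, & (x,y)\mapsto \bigl(x,a(x)/y\bigr),\\[.5ex]
\sigma_y:& S_{a,b}\to S_{\bar a,b}, & (x,y)\mapsto \bigl(b(y)/x,y\bigr).
\end{array}
$$
The last two are constructed in (\ref{sigma.say}); they satisfy $\sigma_x\circ\sigma_x=1$ and $\sigma_y\circ\sigma_y=1$. We call the linear maps $\delta_{\alpha,\beta}$ and $\tau\circ\delta_{\alpha,\beta}$ {\it monomial.} A {\it word} is a composite, possibly empty, in which $\sigma_x$ and $\sigma_y$ alternate.
\end{notation}

\begin{thm}\label{main.thm}
Let $R$ be an integral domain and $a,b,a',b'\in P(R)$. For every isomorphism $\psi:S_{a,b}\to S_{a',b'}$ there is a unique word $w$ such that $w\circ\psi$ is monomial.

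In particular, $\sigma_x$, $\sigma_y$ and the linear maps $\tau$, $\delta_{\alpha,\beta}$ generate the groupoid of all isomorphisms between these surfaces.
\end{thm}

\begin{cor}\label{index.cor}
Let $a,b\in P(R)$ have degrees $n,m$. Then $\sigma:=\sigma_y\sigma_x\sigma_y\sigma_x$ is an automorphism of $S_{a,b}$ of infinite order. The index of $\langle\sigma\rangle$ in $\aut_R(S_{a,b})$ is the total number of monomial isomorphisms from $S_{a,b}$ to the four entries of the list
$$
S_{a,b},\quad S_{a,\bar b},\quad S_{\bar a,b},\quad S_{\bar a,\bar b}.
\eqno{(\ref{index.cor}.1)}
$$
This number is at most $8nm$.
\end{cor}

These results apply to every surface $xyz=g(x,y)$ for which $g(x,0)$ and $g(0,y)$ have degree $\geq 3$, and their leading and constant coefficients are units. Indeed, we can write
$g=c\bigl(a(x)+b(y)-1\bigr)+xy\,h(x,y)$, and take $(z-h)/c$ as the new third coordinate.

For cubic polynomials, Theorem~\ref{main.thm} gives the main result of \cite{KVP}, which is Theorem~28 there. That paper allows any units as the constant terms of $a,b$. Rescaling $z$ makes them $1$, and this changes $\sigma_x,\sigma_y$ only by diagonal linear maps. The first claim of Corollary~\ref{index.cor} is \cite[Thm.3]{KVP}. Finiteness of the index for all $n,m\geq 3$ was predicted in \cite[4]{KVP} and \cite[8]{KL}.

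\begin{exmp}
Over $\Z$, the only monomial automorphisms of $(xyz=x^3+y^3+1)$ are $1$ and $\tau$, and the four surfaces (\ref{index.cor}.1) coincide. So the automorphism group is $\langle\sigma_x,\sigma_y,\tau\rangle$, and $\langle\sigma\rangle$ has index 8 in it.

For $(xyz=x^4+y^3+x+y+1)$, neither $\bar a$ nor $\bar b$ has a linear term, so only the identity is counted in Corollary~\ref{index.cor}. Thus the automorphism group is $\langle\sigma\rangle\cong\Z$, over every integral domain. This is the typical behavior; see (\ref{general.say}).
\end{exmp}

\begin{say}[Outline of the proof]
An isomorphism $\psi$ is determined by the two functions $u=\psi^*x$ and $v=\psi^*y$. We show in (\ref{small.lem}) that $x$ and $y$ are, up to lower terms, the first two functions in order of weight. The same holds for $u$ and $v$, provided that two conditions are met. First, there must be no cancellation of top terms in a Laurent polynomial in $u,v$. This is automatic, since $\psi$ preserves the form $dx\wedge dy/(xy)$ up to a constant (\ref{form.lem}--\ref{cancel.lem}). Second, the weights of $u$ and $v$ must satisfy an inequality, which we arrange in (\ref{main.pf}) by composing $\psi$ with a word.
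\end{say}

\begin{say}[Earlier work]
The maps $\sigma_x,\sigma_y$ and the plan of simplifying $\psi$ by a word are taken from \cite{KVP}. There the word is chosen to improve the singularity of a curve with one place at infinity, and the proof is completed by discrepancy estimates and a new form of the Noether--Fano method.

The other close precedent is due to Blanc and Dolgachev \cite{BD}. They determine the automorphisms for $a=t^n+1$, $b=t^m+1$, over fields whose characteristic does not divide $nm$. They also treat exponents $1$ and $2$, which we do not. Their method is to compactify by a cycle of rational curves, and to factor the birational maps between such compactifications into elementary links.

The tools that we use are individually well known. The recursion (\ref{chart.say}.2) is the exchange relation of a generalized cluster algebra of rank 2 \cite{CS}. Its connection with the surfaces $S_{a,b}$ is developed in \cite{SGZ}, where their normality and their 2-form are also discussed. The divisibility property (\ref{laurent.say}.1) and the use of Newton polygons are standard for cluster algebras; see \cite{BFZ, SZ, LLRZ}. The comparison of top terms in (\ref{cancel.lem}) is of the kind used for Poisson fields in \cite[Sec.5]{GL}. It is an algebraic version of the fact that the divisors along which the invariant form of a torus has a pole are toric \cite[Lem.1.8]{GHK}. None of these results is assumed below.
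\end{say}

\section{Involutions and charts}

Fix $S=S_{a,b}$ with coordinate ring $A$. For $p\in P(R)$ write $p(t)=1+tp^*(t)$.

\begin{say}[Laurent expansions]\label{laurent.say}
The equation of $S$ is not divisible by the primes $x,y$ of $R[x,y,z]$, so $xy$ is not a zero divisor in $A$. Inverting it, we get
$$
R[x,y]\subset A\subset R[x^{\pm1},y^{\pm1}].
$$
Since $z=x^{-1}\bigl(a(x)/y+b^*(y)\bigr)$, the ring $A$ is contained in $R[x^{\pm1}]\bigl[y,a(x)/y\bigr]$. Together with the symmetric inclusion, this shows the following.

\medskip
{\it Claim \ref{laurent.say}.1.} Let $f\in A$ and $j>0$. The coefficient of $y^{-j}$ in $f$ is divisible by $a(x)^j$ in $R[x^{\pm1}]$, and the coefficient of $x^{-j}$ is divisible by $b(y)^j$ in $R[y^{\pm1}]$. \qed
\end{say}

\begin{say}[Constructing $\sigma_x$ and $\sigma_y$]\label{sigma.say}
We follow \cite[26]{KVP}. The function $\bar x:=b(y)/x=yz-a^*(x)$ lies in $A$. We have to check that so does
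$$
\bar z:=\frac{\bar a(\bar x)+b(y)-1}{\bar xy}=\frac{\bar a^*(\bar x)+x}{y}.
$$
In $A/yA$ we have $x\bar x=1$ and $a(x)=0$, hence
$$
\bar a^*(\bar x)+x=x\,\bar a(\bar x)=x\,a_n^{-1}\bar x^n a(x)=0,
$$
as required. Thus $\sigma_y:=(\bar x,y,\bar z)$ is a morphism $S_{a,b}\to S_{\bar a,b}$. The composite $\sigma_y\circ\sigma_y$ fixes $x$ and $y$, so it is the identity. Finally set $\sigma_x:=\tau\sigma_y\tau$.
\end{say}

\begin{say}[Charts]\label{chart.say}
A {\it chart of type} $(p,q)$ on $S$ is a pair $(u,v)=(\psi^*x,\psi^*y)$, where $\psi:S\to S_{p,q}$ is an isomorphism. Note that (\ref{laurent.say}) applies to every chart.

\medskip
{\it Claim \ref{chart.say}.1.} The pair $(u,v)$ determines $p$, $q$ and $\psi$.
\medskip

Indeed, $A/vA\cong R[u,z]/(p(u))$. So $p(u)$ is the unique generator of the ideal $vA\cap R[u]$ with constant term 1. Similarly we recover $q$, and then $\psi^*z=\bigl(p(u)+q(v)-1\bigr)/(uv)$. \qed
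\medskip

Every chart extends to a {\it chain} $(u_i: i\in\Z)$. Start with $(u_0,u_1)=(u,v)$ and $(p_0,p_1)=(p,q)$, and continue in both directions by
$$
u_{i-1}u_{i+1}=p_i(u_i),\qquad p_{i+2}=\bar p_i.
\eqno{(\ref{chart.say}.2)}
$$
By (\ref{sigma.say}) and induction, $(u_i,u_j)$ is a chart of type $(p_i,p_j)$ whenever $|i-j|=1$. As $w$ runs through all words, the chart of $w\circ\psi$ runs once through these pairs with $i$ even. The pairs with $i$ odd are the charts of the maps $\tau\circ w\circ\psi$.
\end{say}

\section{Functions of small weight}

In this section $R=k$ is an algebraically closed field. Once real weights are assigned to two variables, the {\it weight} of a Laurent polynomial in them is the largest weight of a monomial that occurs in it.

\begin{lem}\label{small.lem}
Let $(u,v)$ be a chart of type $(p,q)$ and $n=\deg p$. Give $u,v$ weights $d,e$ such that
$$
0<d<e<\tfrac n2\, d.
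\eqno{(\ref{small.lem}.1)}
$$
Then every $f\in A$ of weight $\leq e$ has the form $\beta v+h(u)$, where $\beta\in k$ and $h\in k[t]$.

Hence $d$ is the least weight on $A\setminus k$, and $e$ is the least weight on $A\setminus k[u]$.
\end{lem}

Proof. The claim is clear for $f\in k[u,v]$, so we show that every other $f\in A$ has weight $>e$. Let $-i$ and $-j$ be the lowest exponents of $u$ and of $v$ in $f$. Then $\max\{i,j\}\geq1$.

Suppose that $j>i$. By (\ref{laurent.say}.1), the coefficient of $v^{-j}$ is a nonzero multiple of $p(u)^j$. Since $p(0)\neq0$, its highest and lowest exponents differ by at least $nj$. Thus $f$ contains a monomial $u^sv^{-j}$ with $s\geq nj-i\geq (n-1)j+1$. Its weight is at least
$$
j\bigl((n-1)d-e\bigr)+d\geq nd-e>e.
$$
Suppose that $i\geq j$. In the same way, using $\deg q\geq 3$, we find in $f$ a monomial $u^{-i}v^s$ with $s\geq 3i-j\geq 2i$. Its weight is at least $i(2e-d)>e$. \qed

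\begin{notation}\label{wt.not}
Let $\wt$ denote the weight on $k[x^{\pm1},y^{\pm1}]$ given by
$$
\wt(x)=1,\qquad \wt(y)=\sqrt2.
$$
Distinct monomials have distinct weights, so each nonzero Laurent polynomial has a unique top term. We have $\wt(fg)=\wt(f)+\wt(g)$, and we use this to extend $\wt$ to $k(x,y)$.

Since $1<\sqrt2<\frac32$, Lemma~\ref{small.lem} applies to the chart $(x,y)$. So $\wt(f)\geq1$ for every $f\in A\setminus k$. In particular, the units of $A$ are constant.
\end{notation}

\begin{lem}\label{form.lem}
For every chart $(u,v)$ there is a $\lambda\in k^\times$ such that
$$
\frac{du\wedge dv}{uv}=\lambda\,\frac{dx\wedge dy}{xy}.
\eqno{(\ref{form.lem}.1)}
$$
\end{lem}

Proof. Set $F=xyz-a(x)-b(y)+1$. Then $F_z=xy$, so $xy=0$ at a singular point of $S$. If $x=0$, then $y$ is one of the roots of $b$, all of which are nonzero, and $F_x=yz-a_1=0$ determines $z$. The case $y=0$ is symmetric. Thus $S$ is a hypersurface with finitely many singular points, hence normal by Serre's criterion.

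The form
$$
\frac{dx\wedge dy}{xy}=\frac{dx\wedge dy}{F_z}=\frac{dy\wedge dz}{F_x}=\frac{dz\wedge dx}{F_y}
$$
has no zeros or poles on the smooth locus of $S$. The same holds for $du\wedge dv/(uv)$, which is the pull-back of the corresponding form on $S_{p,q}$. By normality their ratio is a unit of $A$, so it is constant by (\ref{wt.not}). \qed

\begin{lem}\label{cancel.lem}
Let $(u,v)$ be a chart, $d=\wt(u)$ and $e=\wt(v)$. Then $d,e$ are linearly independent over $\Q$, and $\wt$ agrees on $A$ with the weight obtained by assigning $d,e$ to the variables $u,v$.
\end{lem}

Proof. Let $x^iy^j$ and $x^ry^s$ be the top monomials of $u$ and $v$. Write (\ref{form.lem}.1) as
$$
(xu_x)(yv_y)-(yu_y)(xv_x)=\lambda uv,
$$
and compare the coefficients of $x^{i+r}y^{j+s}$. Only the top terms of $u,v$ contribute, and we get that $is-jr=\lambda$ in $k$. So the integer $is-jr$ is nonzero, which means that $d=i+j\sqrt2$ and $e=r+s\sqrt2$ are linearly independent over $\Q$.

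Therefore $\wt$ takes distinct values on distinct Laurent monomials in $u,v$. On a linear combination of them, its value is then the largest of these values. \qed

\section{Isomorphisms}

\begin{say}[Proof of Theorem~\ref{main.thm}]\label{main.pf}
Let $k$ be the algebraic closure of the quotient field of $R$. We extend scalars to $k$, and use the weight (\ref{wt.not}) on $S=S_{a,b}$. Let $(u_i)$ be the chain of $\psi$, and set $d_i:=\wt(u_i)\geq1$. By (\ref{chart.say}.2),
$$
d_{i-1}+d_{i+1}=(\deg p_i)\,d_i\geq 2d_i+1.
\eqno{(\ref{main.pf}.1)}
$$
So the differences $d_{i+1}-d_i$ grow by at least 1 at each step, and $d_i\to\infty$ as $i\to\pm\infty$.

Choose $i$ such that $d_i$ is minimal. Set $u:=u_i$, and let $v$ be the one of $u_{i-1},u_{i+1}$ that has smaller weight. With $d=\wt(u)$, $e=\wt(v)$ and $n=\deg p_i$ we have
$$
d\leq e\leq nd-e.
$$
Both inequalities are strict since $e/d$ is irrational (\ref{cancel.lem}). Thus (\ref{small.lem}.1) holds, and by (\ref{cancel.lem}) we can apply Lemma~\ref{small.lem} to both charts $(x,y)$ and $(u,v)$, {\it for the same weight function} $\wt$.

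First, $u$ and $x$ both have the least weight on $A\setminus k$. So $\wt(u)=1$, and $u=\alpha x+\alpha_0$ with $\alpha\neq0$. Then $k[u]=k[x]$, so $v$ and $y$ both have the least weight on $A\setminus k[x]$. So $v=\beta y+h(x)$ with $\beta\neq0$. Now (\ref{form.lem}.1) reads $\lambda uv=\alpha\beta xy$, and unique factorization in $k[x,y]$ gives that
$$
u=\alpha x,\qquad v=\beta y.
$$

We return to $R$. The chain is defined over $R$, hence $u,v\in R[x^{\pm1},y^{\pm1}]$ and $x,y\in R[u^{\pm1},v^{\pm1}]$. So $\alpha,\beta\in R^\times$. By (\ref{chart.say}), there is a word $w$ such that $(u,v)$ is the chart of $w\circ\psi$ or of $\tau\circ w\circ\psi$. This map equals $\delta_{\alpha,\beta}$ by (\ref{chart.say}.1). Thus $w\circ\psi$ is monomial.

For uniqueness, note that if $w\circ\psi$ and $w'\circ\psi$ are monomial then so is $w'\circ w^{-1}$. So it is enough to show that a nonempty word is not monomial. In the chain of the identity map we have $d_0=1$, $d_1=\sqrt2$ and $d_{-1}=\deg a-\sqrt2>\sqrt2$. By (\ref{main.pf}.1), $d_i>\sqrt2$ for every $i\neq0,1$. Hence the chart of a nonempty word has a member of weight $>\sqrt2$, while the chart of a monomial map does not. \qed
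\end{say}

\begin{say}[Proof of Corollary~\ref{index.cor}]
By Theorem~\ref{main.thm}, each automorphism of $S_{a,b}$ is uniquely of the form $w\circ\ell$, where $w$ is a word and $\ell$ is monomial. Words multiply as in the group $\Z/2*\Z/2$, so $w=\sigma^rw_0$ for a unique $r\in\Z$ and $w_0\in\{1,\sigma_x,\sigma_y,\sigma_y\sigma_x\}$. For these four choices of $w_0$, the target of $\ell$ is the corresponding entry of (\ref{index.cor}.1). Thus $\sigma$ has infinite order, and the maps $w_0\circ\ell$ represent each coset of $\langle\sigma\rangle$ exactly once.

If $\delta_{\alpha,\beta}$ maps $S_{a,b}$ to a given $S_{p,q}$, then $a(t)=p(\alpha t)$ and $b(t)=q(\beta t)$. This determines $\alpha^n$ and $\beta^m$, leaving at most $nm$ choices. Allowing for $\tau$ and for the four targets gives the bound $8nm$. \qed
\end{say}

\begin{say}[General coefficients]\label{general.say}
For $a\in P(R)$ of degree $n$, the element $I(a):=a_1^n/a_n$ is unchanged by $t\mapsto\alpha t$, and $I(\bar a)=a_{n-1}^n/a_n^{n-1}$. Assume that $I(a),I(\bar a),I(b),I(\bar b)$ are distinct and nonzero. Since $n,m\geq3$, this is a nonempty open condition on the coefficients.

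A monomial map counted in Corollary~\ref{index.cor} must then be a $\delta_{\alpha,\beta}$ whose target is the first entry of (\ref{index.cor}.1). Comparing linear terms gives $\alpha=\beta=1$. So $\aut_R(S_{a,b})=\langle\sigma\rangle$, which confirms the expectation in \cite[4]{KVP} that $\sigma$ usually generates the whole group.
\end{say}

\end{document}
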